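\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.0in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\md}{\textsc{Metric Dimension}}
\newcommand{\wmd}{\textsc{Weighted Metric Dimension}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title{Metric Dimension Is Polynomial on Graphs Excluding a Theta Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ of vertices of a connected graph is \emph{resolving} if no two vertices have the same distances to all vertices of $S$, and \md\ asks for a smallest such set.
The problem is easy on trees but NP-hard at treewidth two, and its tractable tree-like cases have so far needed separate algorithms.
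We prove that it can be solved in polynomial time, even with vertex weights, on every class of graphs that excludes a \emph{theta} as a minor.
Here a theta consists of any number of internally disjoint paths, of any lengths, between two vertices.
The result covers the $K_{2,r}$-minor-free graphs for every $r$.
It contains outerplanar graphs, bounded feedback edge set number, and bounded treedepth as special cases, and it answers a question of D\'iaz et al.\ on weighted outerplanar graphs.

On the negative side, we show that the dependence $2^{2^{\OO(\td^2)}}$ on the treedepth is optimal, and that the dependence on the treelength in graphs of bounded degree is at least triple exponential, unless \textsc{3-Sat} with $N$ variables can be solved in time $2^{N^{o(1)}}$.
The first bound completes the answer to a question of Galby et al.
\end{abstract}

\section{Introduction}

How many landmarks must be placed in a network so that every vertex can be recognized from its distances to them?
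Slater~\cite{Slater} and Harary and Melter~\cite{HM} raised this question in the 1970s.
A set $S$ of vertices of a connected graph $G$ is a \emph{resolving set} if any two vertices of $G$ differ in their distance to some vertex of $S$.
Given $G$ and $k$, the \md\ problem is to decide whether $G$ has a resolving set with at most $k$ vertices.
In \wmd~\cite{ELW}, the vertices have non-negative weights, and a resolving set of least total weight is sought.

\md\ is NP-complete~\cite{GJ}, also on planar graphs~\cite{DPSL} and on graphs of diameter two~\cite{FMNPV}.
As it is easy on trees~\cite{Slater,HM}, much effort has gone into finding out how far from a tree one can move.
D\'iaz, Pottonen, Serna, and van Leeuwen~\cite{DPSL} gave a polynomial-time algorithm for outerplanar graphs.
They asked whether the weighted problem is tractable there too, a question recently listed as open in~\cite{Benoit}.
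Epstein, Levin, and Woeginger~\cite{ELW} solved the weighted problem in polynomial time when the feedback edge set number is bounded.

In parameterized terms, the problem is W[2]-hard for the solution size~\cite{HN}.
It is fixed-parameter tractable for the vertex cover number~\cite{HN}, the max leaf number~\cite{Eppstein}, the treedepth~\cite{Gima}, the treelength plus the maximum degree~\cite{BFGR}, the treewidth plus the diameter~\cite{Gima,FGK}, the treewidth of a chordal graph~\cite{BDP}, and the bag-connected pathwidth~\cite{COS}.
Treewidth alone does not suffice.
Bonnet and Purohit~\cite{BP} proved W[1]-hardness for pathwidth, and Galby, Khazaliya, Mc~Inerney, Sharma, and Tale~\cite{GKMST} extended this to pathwidth plus feedback vertex set number.
Li and Pilipczuk~\cite{LP} proved NP-hardness at pathwidth~$24$.
Very recently, Benoit~\cite{Benoit} proved NP-hardness at treewidth two, and Chakraborty, Ordyniak, and Siebertz~\cite{COS} did so for graphs with a tree decomposition of width three whose bags have diameter at most two.

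The map of structural parameters drawn in~\cite{GKMST} therefore has several incomparable tractable regions, such as bounded treedepth and bounded feedback edge set number, while their usual common generalization is hard.
Outerplanar graphs lie in none of these regions.
This leaves open what the tractable cases have in common, and how much further they extend.

\subparagraph*{Our contributions.}
Let $\Theta_r$ be the graph in which two vertices are joined by $r$ internally disjoint paths, each with $r$ internal vertices.
We prove that, for every fixed $r$, \wmd\ can be solved in polynomial time on $\Theta_r$-minor-free graphs (see Section~\ref{sec:theta}).
Some $\Theta_r$ is excluded by the outerplanar graphs, and by every class of bounded treedepth, feedback edge set number, or circumference.
The result also settles the case of an excluded complete bipartite graph $K_{a,b}$ with $a\le b$: the problem is polynomial if $a\le2$, and NP-hard otherwise by~\cite{DPSL}.

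The proof needs only bounded treewidth and the absence of two configurations defined by distances.
As a consequence, one algorithm runs in polynomial time in all the tractable cases listed above, and does so with weights.
The degree of the polynomial depends on the class and is very large, so we do not recover the known fixed-parameter running times.

We then turn to those running times (see Section~\ref{sec:lower}).
Galby et al.~\cite{GKMST} asked whether a single- or double-exponential dependence on the treedepth $\td$ is possible.
Foucaud et al.~\cite{FGK} gave a $2^{\mathrm{diam}^{\OO(\tw)}}n^{\OO(1)}$-time algorithm, which takes time $2^{2^{\OO(\td^2)}}n^{\OO(1)}$ because $\tw<\td$ and $\mathrm{diam}<2^{\td}$.
They also gave a conditional lower bound excluding $2^{2^{o(\td)}}n^{\OO(1)}$.
We close this gap by showing that the square is necessary.
The same reduction gives a triple-exponential lower bound for the parameterization of Belmonte et al.~\cite{BFGR}.

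\section{Preliminaries}

\subparagraph*{Graph theory.}
Input graphs are simple and connected, and have $n\ge2$ vertices.
Our terminology follows~\cite{Diestel}.
We write $d(u,v)$ for the distance between $u$ and $v$, and $[m]$ for $\{1,\dots,m\}$.
A vertex set is \emph{connected} if it induces a connected subgraph.
A set $X$ \emph{separates} $P$ from $Z$ if every path from $P$ to $Z$ contains a vertex of $X$. The set $X$ may meet $P$ and $Z$.
The \emph{treelength} $\tl$ is the least $\ell$ for which some tree decomposition has all bags of diameter at most $\ell$ in $G$.
The \emph{bag-connected pathwidth} is the least width of a path decomposition with connected bags.

We need two standard facts. The first is a finite form of the star--comb lemma.

\begin{observation}\label{obs:comb}
Suppose that $m\ge1$ vertices of a rooted tree are marked.
Then there is a path $T$ from a marked vertex to the root, and there are at least $\log_2m$ other marked vertices whose (possibly trivial) paths to $T$ are pairwise disjoint outside $T$.
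\end{observation}

\begin{proof}
Walk down from the root, always moving to a child whose subtree has the most marked vertices, until no marked vertex lies strictly below.
At each vertex that we leave, select one marked vertex from every other child subtree that has one, and select the vertex itself if it is marked.
A step that selects $j$ vertices divides the number of marked vertices in the current subtree by at most $j+1\le2^j$.
This number falls from $m$ to $1$.
\end{proof}

\begin{observation}\label{obs:disjoint}
Consider $m$ connected sets in a graph of treewidth at most $t$, with every vertex in at most $p$ of them.
Then at least $m/(p(t+1))$ of the sets are pairwise disjoint.
\end{observation}

\begin{proof}
In a tree decomposition of width at most $t$, the bags meeting a connected set form a subtree, and each node lies in at most $p(t+1)$ of these $m$ subtrees.
Their intersection graph is chordal with clique number at most $p(t+1)$, so it can be colored with that many colors.
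\end{proof}

\subparagraph*{Metric Dimension.}
A vertex $s$ \emph{resolves} the pair $u,v$ if $d(s,u)\ne d(s,v)$, and a set resolves a pair if one of its vertices does.
For vertices $a$ and $b$, let
\[
\chi_{a,b}(x)=d(x,a)-d(x,b).
\]
The next observation follows from the triangle inequality.

\begin{observation}\label{obs:chi}
The function $\chi_{a,b}$ changes by at most $2$ along an edge.
It does not increase along a shortest path towards $a$, and does not decrease along a shortest path towards $b$.
Hence, each of the sets $\{\chi_{a,b}\le c\}$ and $\{\chi_{a,b}\ge c\}$ is empty or connected.
\end{observation}

\subparagraph*{Complexity.}
Our lower bounds assume that \textsc{3-Sat} with $N$ variables cannot be solved in time $2^{N^{o(1)}}$.
This is much weaker than the Exponential Time Hypothesis.

\section{Graphs Excluding a Theta Minor}\label{sec:theta}

This section proves our main result.

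\begin{theorem}\label{thm:theta}
For every fixed $r$, \wmd\ can be solved in polynomial time on $\Theta_r$-minor-free graphs.
\end{theorem}

Only two special kinds of theta minors matter for the proof. Let $t\ge1$.
\begin{itemize}
\item A \emph{$t$-bundle} is a family of $t$ paths for which there are vertices $a,b$ and an integer $c$ with the following properties.
Every path has one end in $\{\chi_{a,b}\le c\}$ and the other in $\{\chi_{a,b}\ge c+2t+2\}$.
No vertex outside these two sets lies on two of the paths.
\item A \emph{$t$-fork} consists of a non-empty set $H$ of vertices, called \emph{hubs}, pairwise disjoint connected sets $W_1,\dots,W_t\subseteq V(G)\setminus H$, and vertices $u_i\in W_i$ such that, for every $i\in[t]$:
\begin{itemize}
\item[(F1)] for every hub $h$, we have $d(u_i,h)>t$, and some shortest $(u_i,h)$-path lies in $W_i\cup\{h\}$;
\item[(F2)] no neighbor of $u_i$ is closer than $u_i$ to every hub.
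\end{itemize}
\end{itemize}
A graph is \emph{$t$-tame} if it has treewidth at most $t$, no $t$-bundle, and no $t$-fork.

\begin{theorem}\label{thm:tame}
For every fixed $t$, \wmd\ can be solved in polynomial time on $t$-tame graphs.
\end{theorem}

Section~\ref{sub:classes} shows that Theorem~\ref{thm:tame} implies Theorem~\ref{thm:theta}.
Sections~\ref{sub:claims} and~\ref{sub:sep} develop the tools, and Section~\ref{sub:algo} gives the algorithm.

The plan is as follows.
We run a dynamic program over a tree decomposition, so we must summarize the landmarks on one side of a small separator.
Earlier algorithms keep a few representative landmarks, found using outerplanarity~\cite{DPSL}, or keep sets of distance vectors from a bounded range~\cite{BFGR,BDP,FGK}.
We first show that, when there is no bundle, boundedly many of the landmarks on one side do all the work of that side on the other.
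The main difficulty lies with pairs that have one vertex on each side.
Call a vertex a \emph{ghost} if the landmarks on its own side confuse it with some vertex on the other side.
There can be many ghosts.
We show that, in a tame graph, boundedly many vertices separate all of them from the whole resolving set.
A partial solution can then be summarized by boundedly many vertices.

\subsection{Tame Classes}\label{sub:classes}

\begin{lemma}\label{lem:classes}
For every $r$ there is a $t$ such that the following graphs are $t$-tame:
\begin{itemize}
\item[(i)] $\Theta_r$-minor-free graphs;
\item[(ii)] graphs whose treewidth and diameter are at most $r$;
\item[(iii)] graphs whose treelength and maximum degree are at most $r$;
\item[(iv)] graphs of bag-connected pathwidth at most $r$;
\item[(v)] chordal graphs of treewidth at most $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be sufficiently large in terms of $r$.

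We begin with (i).
As $\Theta_r$ is planar, graphs excluding it as a minor have bounded treewidth~\cite{RS}.
By Observation~\ref{obs:chi}, the two sets in the definition of a $t$-bundle are connected and at distance at least $t+1$.
Each path of the bundle has a subpath that joins them and has all its internal vertices outside them, and there are at least $t$ such vertices.
This gives a $\Theta_t$ minor, so there is no $t$-bundle.

Now consider a $t$-fork, and let $q=|V(\Theta_r)|$.
If $|H|\ge q$, then contracting the sets $W_i$ gives a $K_{q,q}$ minor, and hence a $K_q$ minor, which is impossible.
So $|H|<q$.
For each $i$, take a breadth-first search tree of $G[W_i]$ rooted at $u_i$, and attach each hub as a leaf to its neighbor on the path from (F1).
The tree paths from $u_i$ to the hubs are shortest paths of $G$.
By (F2), two of them start with different edges.
Together they form a path between two hubs with more than $t$ internal vertices, all in $W_i$.
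If $t\ge rq^2$, then $r$ of these paths join the same two hubs, and we again get a $\Theta_r$ minor.

Item (ii) holds because a $t$-bundle or a $t$-fork contains two vertices at distance more than $t$.

In each of (iii)--(v), there is a tree decomposition whose bags have bounded size and bounded diameter.
No bag meets both sets in the definition of a $t$-bundle, so the bags meeting them form two disjoint subtrees.
Take an edge of the decomposition on the path between these subtrees.
The intersection of its two bags separates the two sets and avoids them both.
It thus contains $t$ distinct vertices of the bundle, a contradiction.

It remains to exclude $t$-forks.
In (iii), a hub would have degree at least $t$.
In (iv), fix a hub $h$.
No bag contains both $h$ and $u_i$, so every $W_i$ meets the first or the last bag containing $h$.
Hence $t\le2r$.

In (v), two of the sets $W_i$ have no edge between them, as there is no $K_{r+2}$ minor.
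Two non-adjacent hubs would lie on a chordless cycle through these two sets, so $H$ is a clique.
Let $H_0$ be the set of hubs nearest to $u_1$, say at distance $\ell$, and let $Z$ be the set of vertices at distance $\ell-1$ from $u_1$.
The sets $N(h)\cap Z$ with $h\in H_0$ are nested.
Otherwise, there are $h,h'\in H_0$ and $x,x'\in Z$ with edges $hx,h'x'$ and non-edges $hx',h'x$.
A shortest $(x,x')$-path among those whose internal vertices are at distance less than $\ell-1$ from $u_1$ then forms a chordless cycle with $h$ and $h'$.
So $H_0$ has a common neighbor $z\in Z$.
Since $H$ is a clique, $z$ lies on a shortest path from $u_1$ to every hub.
The first step from $u_1$ towards $z$ contradicts (F2).
\end{proof}

\subsection{Preliminary Claims}\label{sub:claims}

For the rest of Section~\ref{sec:theta}, let $G$ be $t$-tame and let $\gamma=2t+2$.

We say that a vertex set $K$ \emph{spans $P$ on $Z$} if there are numbers $\alpha_{s,g}\in\mathbb{Z}\cup\{\infty\}$ such that
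\begin{equation}\label{eq:span}
d(s,z)=\min_{g\in K}\bigl(\alpha_{s,g}+d(g,z)\bigr)\qquad\text{for all $s\in P$ and $z\in Z$.}
\end{equation}
This is membership in a tropical convex hull, in the sense of Develin and Sturmfels~\cite{DS}.
It implies that $K$ resolves every pair of vertices of $Z$ that $P$ resolves.

\begin{claim}\label{clm:span}
There is a function $\lambda$ with the following property.
If a set $X$ of at most $k$ vertices separates $P$ from $Z$, then some $K\subseteq P$ with $|K|\le\lambda(t,k)$ spans $P$ on $Z$.
\end{claim}

\begin{proof}
Fix $b\in X$, and assign to each $s\in P$ the vector $(\chi_{x,b}(s))_{x\in X}$.
Let $K_b\subseteq P$ contain one vertex for each of these vectors that is maximal in the coordinatewise order.
We first show that $|K_b|$ is bounded in terms of $t$ and $k$.

Suppose that $K_b$ is large, and list it in any order.
By the Erd\H{o}s--Szekeres theorem, a long sequence of integers has a long subsequence that is constant or strictly monotone.
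Apply this to each coordinate in turn.
Since the vectors are pairwise incomparable, along the resulting subsequence some coordinate strictly increases and another strictly decreases.
Keep every $\gamma$-th vertex and mark it.
For any two distinct marked vertices $s$ and $s'$, the vertex $s$ is now below $s'$ by at least $\gamma$ in one of these two coordinates.

Apply Observation~\ref{obs:comb} to a breadth-first search tree rooted at $b$.
We get a shortest path $T$ from a marked vertex $s_0$ to $b$, and $2t$ other marked vertices whose paths to $T$ are disjoint outside $T$.
For one coordinate $x$, at least $t$ of these vertices lie in $\{\chi_{x,b}\le\chi_{x,b}(s_0)-\gamma\}$.
By Observation~\ref{obs:chi}, $T$ lies in $\{\chi_{x,b}\ge\chi_{x,b}(s_0)\}$.
Their paths to $T$ therefore form a $t$-bundle, a contradiction.

Let $K=\bigcup_{b\in X}K_b$ and $\alpha_{s,g}=\max_{x\in X}(d(s,x)-d(g,x))$.
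Consider $s\in P$ and $z\in Z$.
For every $g\in K$, a shortest $(g,z)$-path contains some $x\in X$, and so
\[
d(s,z)\le d(s,x)+d(x,z)\le\alpha_{s,g}+d(g,z).
\]
Conversely, a shortest $(s,z)$-path contains some $b\in X$.
Choose $g\in K_b$ with $\chi_{x,b}(g)\ge\chi_{x,b}(s)$ for all $x\in X$.
Then $\alpha_{s,g}=d(s,b)-d(g,b)$, and so $\alpha_{s,g}+d(g,z)\le d(s,b)+d(b,z)=d(s,z)$.
\end{proof}

Vertices $u_j$, $j\in J$, form a \emph{star at $h$} if they are different from $h$ and are joined to $h$ by shortest paths that pairwise meet only in $h$.

\begin{claim}\label{clm:values}
If the vertices $u_j$ form a star at $h$, then every function $\chi_{a,b}$ takes at most $6t+1$ values on them.
\end{claim}

\begin{proof}
As there is no $t$-bundle, at most $t-1$ of them have value at least $\chi_{a,b}(h)+\gamma$, and at most $t-1$ have value at most $\chi_{a,b}(h)-\gamma$.
There are $2\gamma-1=4t+3$ integers in between.
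\end{proof}

\begin{claim}\label{clm:star}
Let $g$ be a vertex, and let $L_i$, $i\in I$, be pairwise disjoint paths, where $L_i$ has ends $u_i$ and $s_i$.
Suppose that
\[
\chi_{s_i,g}(u_j)\le\chi_{s_i,g}(u_i)\qquad\text{for all $i,j\in I$.}
\]
Then there are a vertex $h$ and a set $J\subseteq I$ with $|J|\ge(\log_2|I|-2t)/\gamma-1$ such that the vertices $u_j$, $j\in J$, form a star at $h$, and $h$ lies on a shortest $(u_j,g)$-path for every $j\in J$.
\end{claim}

\begin{proof}
Mark the vertices $u_i$ in a breadth-first search tree rooted at $g$, and apply Observation~\ref{obs:comb}.
After renumbering, we have a tree path $T$ ending in $g$, and tree paths $N_1,\dots,N_m$ with $m\ge\log_2|I|$ that are disjoint outside $T$.
Here $N_i$ starts in $u_i$ and meets $T$ only in its other end $z_i$.
We may assume that $m\ge2t$ and that $d(z_1,g)\ge\dots\ge d(z_m,g)$.
Let $z=z_t$, $z'=z_{m-t+1}$, and $D=d(z,z')$.
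We show that $D<\gamma$.

Fix $i\le t$, and let $f=\chi_{s_i,g}$ and $c=f(u_i)$.
The function $f$ does not decrease towards the root, so $f(z)\ge c$.
By hypothesis, every $N_j$ starts in $\{f\le c\}$.
If $f(z')\ge c+\gamma$, then the last $t$ paths $N_j$ end in $\{f\ge c+\gamma\}$ and form a $t$-bundle.
Therefore,
\[
\gamma>f(z')-f(z)=d(s_i,z')-d(s_i,z)+D=\chi_{z',z}(s_i)+D.
\]
On the other hand, $\chi_{z',z}(u_i)=D$, since a shortest path from $u_i$ visits $z$ and $z'$ in this order.
If $D\ge\gamma$, then each of $L_1,\dots,L_t$ joins $\{\chi_{z',z}\le0\}$ to $\{\chi_{z',z}\ge\gamma\}$, and these paths form a $t$-bundle.

Hence $D<\gamma$, and there are at most $\gamma$ different vertices among $z_t,\dots,z_{m-t+1}$.
Let $h$ be the most frequent one, and let $J=\{j: z_j=h\ne u_j\}$.
\end{proof}

\subsection{A Separation Lemma}\label{sub:sep}

Claim~\ref{clm:span} turns a small separator into a small spanning set.
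The key step of the proof is that the converse holds for resolving sets.

\begin{lemma}\label{lem:sep}
There is a function $\mu$ with the following property.
Let $S$ be a resolving set of $G$ and let $\Gamma\subseteq V(G)$.
If a set $K$ of at most $k$ vertices spans $S$ on $\Gamma$, then some set of at most $\mu(t,k)$ vertices separates $S$ from $\Gamma$.
\end{lemma}

\begin{proof}
Let $L_i$, $i\in I$, be pairwise disjoint paths, where $L_i$ joins $u_i\in\Gamma$ to $s_i\in S$.
By Menger's theorem, it suffices to reach a contradiction when $|I|$ is sufficiently large in terms of $t$ and $k$.
We will repeatedly \emph{shrink} $I$.
Each time, the new size is bounded from below by a function of $t$, $k$, and the old size that tends to infinity with the old size.
The number of such steps is bounded in terms of $t$ and $k$, so we may assume that $|I|>t$ at the end.

\medskip\noindent
\textbf{Step 1.} \emph{Making the distance vectors differ by constants.}
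Shrink $I$ so that the same $g\in K$ attains the minimum in~\eqref{eq:span} for all pairs $(s_i,u_i)$.
Then, for all $i,j\in I$,
\[
\chi_{s_i,g}(u_j)\le\alpha_{s_i,g}=\chi_{s_i,g}(u_i).
\]
By Claims~\ref{clm:star} and~\ref{clm:values}, we can shrink $I$ so that
\begin{equation}\label{eq:few}
\text{every function $\chi_{a,b}$ takes at most $6t+1$ values on $\{u_i:i\in I\}$.}
\end{equation}
Shrink $I$ further so that $\chi_{g',g}$ is constant on this set for every $g'\in K$.
By~\eqref{eq:span}, with $y_i=d(g,u_i)$, there are now integers $\beta_s$ such that
\begin{equation}\label{eq:rank}
d(s,u_i)=\beta_s+y_i\qquad\text{for all $s\in S$ and $i\in I$.}
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{Moving the vertices $u_i$ towards $S$.}
Let $\Lambda$ be the set of all vertices $x$ for which $d(s,x)-\beta_s$ is the same for all $s\in S$, and call this number the \emph{level} of $x$.
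Every $u_i$ lies in $\Lambda$.
Since $S$ is a resolving set, distinct vertices of $\Lambda$ have distinct levels.
Hence, each component of $G[\Lambda]$ is a path along which the level grows by one at every step.
Such a path is a shortest path, so if its ends are $a$ and $b$, then $\chi_{a,b}$ is injective on it.
By~\eqref{eq:few}, it contains at most $6t+1$ of the vertices $u_i$.

Shrink $I$ so that the vertices $u_i$ lie in different components $M_i$ of $G[\Lambda]$.
Every vertex belongs to at most two of the connected subgraphs $M_i\cup L_i$.
By Observation~\ref{obs:disjoint}, we can shrink $I$ so that these subgraphs are pairwise disjoint.
Now replace $u_i$ by the vertex of lowest level in $M_i$, replace $y_i$ by that level, and replace $L_i$ by a path from the new $u_i$ to $s_i$ in $M_i\cup L_i$.

The paths $L_i$ are still disjoint, \eqref{eq:rank} still holds, and the numbers $y_i$ are distinct.
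Moreover,
\begin{equation}\label{eq:low}
\text{no neighbor of $u_i$ is closer than $u_i$ to every vertex of $S$,}
\end{equation}
because such a neighbor would be a vertex of $M_i$ of level $y_i-1$.
We make no further use of $\Gamma$, $K$, or~\eqref{eq:few}.

\medskip\noindent
\textbf{Step 3.} \emph{Collecting hubs.}
A vertex $h$ \emph{serves} $s\in S$ if it lies on a shortest $(u_i,s)$-path for every $i\in I$.
We build a set $H$, initially empty, such that every $h\in H$ serves some vertex of $S$ and the vertices $u_i$ form a star at $h$.
Shrinking $I$ preserves both properties.
By~\eqref{eq:rank}, for every $h\in H$,
\begin{equation}\label{eq:hub}
\text{$d(h,u_i)-y_i$ does not depend on $i\in I$.}
\end{equation}

Suppose that some $s\in S$ is served by no vertex of $H$.
By~\eqref{eq:rank}, $\chi_{s_i,s}(u_j)$ does not depend on $j$, so Claim~\ref{clm:star} applies with $s$ in the role of $g$.
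It gives a vertex $h$ and a set $J$.
We have $h\notin H$.
Otherwise, by~\eqref{eq:rank} and~\eqref{eq:hub}, the equality $d(s,u_i)=d(s,h)+d(h,u_i)$ would extend from $i\in J$ to all $i\in I$, and $h$ would serve $s$.
Add $h$ to $H$ and shrink $I$ to $J$.
Repeat this until every vertex of $S$ is served by a vertex of $H$, or until $|H|=t+1$.
Since $S\ne\emptyset$, we have $H\ne\emptyset$.

\medskip\noindent
\textbf{Step 4.} \emph{Finding a fork.}
Let $N_i^h$ be the $(u_i,h)$-path of the star at $h$.
For distinct $h,h'\in H$, at most one of the paths $N_i^h$ contains $h'$, and we discard the corresponding indices.
By~\eqref{eq:hub}, the distances $d(h,u_i)$ are distinct for each $h$, so we may also discard all $i$ for which $u_i$ is within distance $t$ of $H$.

The sets $W_i=\bigcup_{h\in H}V(N_i^h)\setminus H$ are connected, and every vertex is in at most $|H|$ of them.
By Observation~\ref{obs:disjoint}, we can shrink $I$ so that they are pairwise disjoint.
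They satisfy (F1).

If $|H|=t+1$, then contracting the sets $W_i$ gives a $K_{t+1,t+1}$ minor, whose treewidth exceeds $t$.
So every vertex of $S$ is served by a vertex of $H$.
A neighbor of $u_i$ that is closer than $u_i$ to every vertex of $H$ would then be closer to every vertex of $S$, contrary to~\eqref{eq:low}.
Thus (F2) holds as well, and $G$ has a $t$-fork, a contradiction.
\end{proof}

\subsection{The Algorithm and Its Correctness}\label{sub:algo}

Let $c$ be a sufficiently large constant depending only on $t$.
Consider a set $A\subseteq V(G)$ that is separated from $\overline A=V(G)\setminus A$ by a set $X$ of at most $t+1$ vertices.
A \emph{certificate for $A$} is a triple $(K,K',U)$, where $K\subseteq A$ and $K'\subseteq\overline A$ have at most $c$ vertices each, and $U$ is the union of a set $Y$ of at most $c$ vertices and at most $c$ components of $G-Y$.
There are $n^{\OO(c)}$ certificates.
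A set $P\subseteq A$ \emph{fits} the certificate if
\begin{itemize}
\item[(C1)] $K\subseteq P$;
\item[(C2)] $P\cup K'$ resolves every pair of vertices of $A$;
\item[(C3)] $P$ resolves every pair $u,v$ with $u\in A\setminus U$ and $v\in\overline A$.
\end{itemize}
These conditions can be checked in polynomial time.

\begin{lemma}\label{lem:cert}
For every resolving set $S$, there is a certificate for $A$ such that $S\cap A$ fits it, and $P'\cup(S\setminus A)$ is a resolving set for every $P'\subseteq A$ that fits it.
\end{lemma}

\begin{proof}
Let $P=S\cap A$ and $Q=S\setminus A$.
By Claim~\ref{clm:span}, there are sets $K_0\subseteq P$ and $K'\subseteq Q$, each of size at most $\lambda(t,t+1)$, such that $K_0$ spans $P$ on $\overline A$ and $K'$ spans $Q$ on $A$.

Let $\Gamma$ be the set of ghosts, that is, of all $u\in A$ for which there is a $v\in\overline A$ such that $P$ does not resolve $u,v$.
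For such $u$ and $v$ and every $s\in P$, the inclusion $K_0\subseteq P$ gives
\[
d(s,u)=d(s,v)=\min_{g\in K_0}\bigl(\alpha_{s,g}+d(g,v)\bigr)=\min_{g\in K_0}\bigl(\alpha_{s,g}+d(g,u)\bigr).
\]
So $K_0$ spans $P$ on $\Gamma$, and $K_0\cup K'$ spans $S$ on $\Gamma$.
By Lemma~\ref{lem:sep}, a set $Y$ of bounded size separates $S$ from $\Gamma$.

Let $U$ be the union of $Y$ and all components of $G-Y$ that avoid $S$.
Then $\Gamma\subseteq U$.
In each of these components, choose a vertex with a neighbor in $Y$.
Its distances to $Y$ differ from those of that neighbor by at most one, so there are at most $|Y|3^{|Y|}$ possible distance vectors to $Y$.
Two chosen vertices with the same vector would not be resolved by $S$.
Hence, there are at most $|Y|3^{|Y|}$ such components.

The set $X\cup Y$ separates $P$ from $U\cup\overline A$.
By Claim~\ref{clm:span}, some $K\subseteq P$ of bounded size spans $P$ on $U\cup\overline A$.
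For a suitable $c$, the triple $(K,K',U)$ is thus a certificate.
The set $P$ fits it: (C1) is clear, (C2) holds because $K'$ spans $Q$ on $A$, and (C3) holds because $\Gamma\subseteq U$.

Now let $P'$ fit this certificate.
Since $K'\subseteq Q$, the set $P'\cup Q$ resolves the pairs mentioned in (C2) and (C3).
Every other pair lies in $U\cup\overline A$.
It is resolved by $Q$ or by $P$, and in the latter case also by $K\subseteq P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Compute a tree decomposition of width at most $t$, which takes linear time for fixed $t$~\cite{Bodlaender}, and root it.
Attach each vertex of $G$ as a new leaf to the topmost node whose bag contains it.
Delete the nodes with no new leaf below them, split nodes with more than two children, and suppress nodes with one child.
We obtain a rooted binary tree whose leaves are the vertices of $G$.
Identify each node with the set $A$ of leaves below it.
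The bag from which the node arose separates $A$ from $\overline A$.

From the leaves upwards, we compute a family $\mathcal F_A$ of subsets of $A$ with the following property.
For every resolving set $S$, there is a $P\in\mathcal F_A$, no heavier than $S\cap A$, such that $P\cup(S\setminus A)$ is a resolving set.

For a leaf $A=\{v\}$, let $\mathcal F_A=\{\emptyset,\{v\}\}$.
If $A$ has children $A_1$ and $A_2$, call the sets $P_1\cup P_2$ with $P_1\in\mathcal F_{A_1}$ and $P_2\in\mathcal F_{A_2}$ \emph{candidates}.
For every certificate for $A$ that some candidate fits, put a lightest such candidate into $\mathcal F_A$.

To verify the property, let $S$ be a resolving set.
Applying the property of $\mathcal F_{A_1}$ and then that of $\mathcal F_{A_2}$ gives a resolving set $S'$ such that $S'\setminus A=S\setminus A$ and $S'\cap A$ is a candidate no heavier than $S\cap A$.
Take the certificate that Lemma~\ref{lem:cert} provides for $S'$.
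The candidate kept for it is as required.

At the root we skip the certificates and return a lightest candidate that is a resolving set.
By the same two replacements, it is optimal.
Every family has $n^{\OO(c)}$ members, so the running time is $n^{\OO(c)}$.
\end{proof}

Theorem~\ref{thm:theta} follows from Theorem~\ref{thm:tame} and Lemma~\ref{lem:classes}(i).

\section{Treedepth and Treelength plus Maximum Degree}\label{sec:lower}

We now give lower bounds for two of the fixed-parameter tractable cases.

\begin{theorem}\label{thm:lower}
Unless \textsc{3-Sat} with $N$ variables can be solved in time $2^{N^{o(1)}}$, \md\ cannot be solved
\begin{itemize}
\item[(i)] in time $2^{2^{o(\td^2)}}n^{\OO(1)}$;
\item[(ii)] in time $2^{2^{2^{o(\tl)}}}n^{\OO(1)}$, even on graphs of maximum degree at most $7$.
\end{itemize}
\end{theorem}

Like Foucaud et al.~\cite{FGK}, we start from a partitioned form of \textsc{3-Sat} and encode its incidences across a small separator.
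They use subsets of the separator for this, while we use vectors of path lengths, as do the reductions in~\cite{BP,GKMST}.
The pendant claws that force landmarks are taken from~\cite{GKMST}.

\subsection{Reduction}

Take a 3-CNF formula with $N$ variables, and repeat literals so that every clause has exactly three.
Make three copies of each variable, use the $i$-th copy in the $i$-th position of a clause, and add the six clauses that force the three copies to agree.
The resulting formula $\varphi$ has three \emph{classes} of $N$ variables, and each clause $C$ has exactly one literal $C_i$ in class $i$.

Let $L$ be even and let $L^r\ge2N$.
Number the literals of each class from $0$ to $2N-1$, so that complementary literals receive numbers $2j$ and $2j+1$.
Let $\pi(\ell)\in\{0,\dots,L-1\}^r$ list the base-$L$ digits of the number of $\ell$.
For a literal $\ell$ of class $i$, put $\delta(\ell,C)=\|\pi(\ell)-\pi(C_i)\|_\infty$.
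Then $\delta(\ell,C)=0$ exactly when $\ell\in C$, and $|\delta(\ell,C)-\delta(\overline\ell,C)|\le1$.

The \emph{portals} are a symbol $o$ and the $6r$ triples $p=(i,j,\sigma)$ with $i\in[3]$, $j\in[r]$, and $\sigma\in\{-1,1\}$.
Set $f(\ell,o)=f(C,o)=0$, and
\[
f(C,p)=-2\sigma\pi_j(C_i),\qquad
f(\ell,p)=\begin{cases}2\sigma\pi_j(\ell)&\text{if $\ell$ is in class $i$,}\\ 2L&\text{otherwise.}\end{cases}
\]
The minimum of $f(\ell,p)+f(C,p)$ over all portals $p$ is then $-2\delta(\ell,C)$.

A \emph{scaffold} is a connected graph $B_0$ with a subtree $R_0$ that contains all literals and clauses as vertices, such that, for some integer $D$ and all $\ell$ and $C$,
\begin{equation}\label{eq:scaffold}
d_{R_0}(\ell,C)=D\qquad\text{and}\qquad d_{B_0}(\ell,C)=D-2\delta(\ell,C).
\end{equation}
Given a scaffold, we construct $G$ as follows.
\begin{itemize}
\item For each variable, add a vertex $x$.
For each of its two literals $\ell$, add a path $x\,a_\ell\,s_\ell\,\ell$ with new internal vertices, and the edge $x\ell$.
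Call the resulting graph $B$.
Let $R$ be the union of $R_0$ and the paths $x\,a_\ell\,s_\ell\,\ell$, and let $Z$ be the set of variable and clause vertices.
\item Add a disjoint copy of $R$, and join each $y\in V(R)$ to its copy $\hat y$.
\item For each $z\in Z$, add a leaf $\check z$ adjacent to $z$.
\item For each $v\in V(B)$, add a \emph{pendant claw}: a new neighbor of $v$ that carries two new leaves.
\end{itemize}
We set $k=|V(B)|+3N$.

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:reduction}
The graph $G$ has a resolving set of size at most $k$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
The two leaves of a pendant claw are twins, so every resolving set contains one of them.
Let $F$ contain one leaf of each claw.
Within distance two of the chosen leaf at $v$ lie only its claw and $v$.
Among these, only $v$ and the other leaf are equally far from it, and any other vertex of $F$ resolves that pair.
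So $F$ resolves all pairs involving a claw or a vertex of $B$.

The distance from $v\in V(B)$ to $\hat y$, and to $\check y$ if it exists, is $d_B(v,y)+1$.
Hence, the pairs not resolved by $F$ are exactly the pairs $\hat z,\check z$ with $z\in Z$.
Such a pair is not resolved by a vertex of $B$, a vertex of a claw, or a vertex $\check y$ with $y\ne z$.
For $y\in V(R)$, we have
\[
d(\hat y,\check z)=d_B(y,z)+2\qquad\text{and}\qquad d(\hat y,\hat z)=\min\{d_R(y,z),\,d_B(y,z)+2\}.
\]
Thus $\hat y$ resolves $\hat z,\check z$ exactly when $d_R(y,z)\le d_B(y,z)+1$.
In this case we say that $y$ \emph{sees} $z$.

A variable vertex $x$ is seen exactly by the five vertices $x,a_\ell,s_\ell,a_{\overline\ell},s_{\overline\ell}$.
Indeed, a path in $R$ from any other vertex to $x$ passes through a literal of $x$, and the edge from that literal to $x$ saves two steps.

The distances in $B_0$ from $\ell$ and $\overline\ell$ to a clause $C$ differ by at most two, so the variable gadgets do not shorten them.
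By~\eqref{eq:scaffold},
\begin{align*}
d_R(s_\ell,C)&=D+1,& d_B(s_\ell,C)&=D+1-2\delta(\ell,C),\\
d_R(a_\ell,C)&=D+2,& d_B(a_\ell,C)&\le D+2-2\delta(\ell,C),\\
d_R(x,C)&=D+3,& d_B(x,C)&\le D+1.
\end{align*}
Hence $s_\ell$ sees $C$ if and only if $\ell\in C$, the vertex $a_\ell$ sees $C$ only if $\ell\in C$, and $x$ sees no clause.

If $\varphi$ has a satisfying assignment, then $F$ together with the vertices $\hat s_\ell$ for the true literals $\ell$ is a resolving set of size $k$.
Conversely, a resolving set of size at most $k$ consists of one leaf of each claw and, for each variable $x$, exactly one of $\check x,\hat x,\hat a_\ell,\hat s_\ell,\hat a_{\overline\ell},\hat s_{\overline\ell}$.
Make $\ell$ true if $\hat a_\ell$ or $\hat s_\ell$ is chosen, and set the remaining variables arbitrarily.
Every pair $\hat C,\check C$ is resolved, so every clause is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
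We give two scaffolds, both computable in polynomial time.

For (i), let $r=\lceil\sqrt{\log_2(2N)}\,\rceil$ and $L=2^r$.
Create a vertex for each portal.
Join each literal or clause $w$ to each portal $p$ by a new path of length $6L+f(w,p)$, which lies between $4L$ and $8L$.
Let $R_0$ consist of the paths ending in $o$.
A path from a literal to a clause either uses two of these paths or has length at least $16L$.
So~\eqref{eq:scaffold} holds with $D=12L$.

Delete the portals and $\hat o$ from $G$.
Each remaining component falls, after deleting $\OO(1)$ more vertices, into pieces of constant size and paths or ladders of length at most $8L$ with pendant claws.
Repeated halving shows that these have treedepth $\OO(\log L)$.
Hence $\td(G)=\OO(r)=\OO(\sqrt{\log N})$, and an algorithm as in (i) would decide $\varphi$ in time $2^{N^{o(1)}}$.

For (ii), let $L=2$, $r=\lceil\log_2(2N)\rceil$, and $\kappa=\lceil\log_2(6r+1)\rceil$.
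Take a complete binary tree $\mathcal T$ of height $\eta=\OO(\log N)$.
Assign the literals to distinct leaves of its left half, with complementary literals on sibling leaves, and assign the clauses to distinct leaves of its right half.
Set $f(w,p)=0$ for all other nodes $w$ of $\mathcal T$.

Create a copy $\mathcal T_p$ of $\mathcal T$ for each portal $p$, and a complete binary tree $E_w$ of height $\kappa$ for each node $w$ of $\mathcal T$.
For each $w$ and $p$, join the copy of $w$ in $\mathcal T_p$ to its own leaf of $E_w$ by a \emph{connector}, a path of length $6+f(w,p)\ge4$.
A literal or clause $w$ is represented by the root of $E_w$.
Let $R_0$ consist of $\mathcal T_o$ and the paths leading from these roots to $\mathcal T_o$ through $E_w$ and a connector.

A path from $\ell$ to $C$ uses $\kappa$ edges of each of $E_\ell$ and $E_C$, a first and a last connector, and at least $2\eta$ edges of the trees $\mathcal T_p$.
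If these two connectors belong to different portals, then the path uses at least two more connectors.
These add at least $8$, while the two values of $f$ sum to at least $-4$.
A shortest path therefore uses a single portal, and~\eqref{eq:scaffold} holds with $D=2(\eta+\kappa+6)$.

The maximum degree of $G$ is $7$, attained at the variable vertices.
For each internal node of $\mathcal T$, put into one bag all vertices created for this node and its two children.
Include the variable gadget if the children are literals, as well as all attached copies, leaves, and claws.
These bags form a tree decomposition, and each has diameter $\OO(\kappa)$.
Hence $\tl(G)=\OO(\log\log N)$, and an algorithm as in (ii) would decide $\varphi$ in time $2^{N^{o(1)}}$.
\end{proof}

\section{Conclusion}

We showed that \wmd\ is polynomial on every class of bounded treewidth without large bundles and forks, and in particular on every class that excludes a theta as a minor.
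None of the three conditions can be dropped unless $\mathrm P=\mathrm{NP}$.
Graphs of diameter two have no $2$-bundle and no $2$-fork, yet the problem is NP-hard on them~\cite{FMNPV}.
The hard instances in~\cite{COS} have bags of bounded size and diameter, and so they have no large bundles, by the proof of Lemma~\ref{lem:classes}.
The hard instances in~\cite{Benoit} have treewidth two and, by their construction, bounded degree, and so they have no large forks.

Since $\Theta_t$ contains a $t$-bundle, a minor-closed class is $t$-tame for some $t$ exactly when it excludes a theta.
Theorem~\ref{thm:theta} is nevertheless not a dichotomy, and it remains to classify the minor-closed classes that contain all thetas.

Two other questions stand out.
Our exponent comes from repeated Ramsey-type arguments, and a small exponent for weighted outerplanar or $K_{2,r}$-minor-free graphs would be valuable.
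It is also natural to look for an analogue of Lemma~\ref{lem:sep} for clique-width, which could bring dense tractable cases, such as bounded distance to cluster~\cite{GKMST}, under the same argument.

\end{document}
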